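# Which kernel dimensions occur for the polynomials $ax+\sum_i b_ix^{q^{s+ni}}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polverino and Zullo proved that $ax+\sum_{i<t}b_ix^{q^{s+ni}}$, with $a\ne0$ and $\gcd(s,n)=1$, has a kernel of dimension at most $t$ in $\mathbb F_{q^{nt}}$. For every $s$ and every $(b_0,\dots,b_{t-1})$ we determine exactly which dimensions occur as $a$ varies, and their asymptotic frequencies, once $q$ and $n$ exceed explicit constants depending only on $t$. For $t=2$ we need no condition on $q$, and we complete the classification of the scattered binomials $x^{q^s}+\delta x^{q^{s+n}}$.

## 1. Introduction

Let $q$ be a prime power and let $n,t,s$ be positive integers with $\gcd(s,n)=1$. Put $Q=q^n$, $K=\mathbb F_Q$, $L=\mathbb F_{Q^t}$ and $x^\sigma=x^{q^s}$. For a nonzero polynomial
$$H(x)=\sum_{i=0}^{t-1}b_ix^{q^{s+ni}}\in L[x]$$
and $m\in L$, put
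$$\kappa(m)=\dim_{\mathbb F_q}\{x\in L:H(x)=mx\}.$$
The polynomial $H$ is *scattered* if $\kappa(m)\le1$ for all $m\in L$.

### Previous results

The main theorem of Polverino and Zullo and its corollary [PZ, Theorem 1.5, Corollary 5.3] state that, for $m\ne0$,
$$\kappa(m)=\dim_K\ker\big((m^{-1}H)^n-\mathrm{id}\big)\le\dim_KH(L)\le t.\tag{1}$$
This computes $\kappa(m)$ for one $m$. It does not say which values occur for a given $H$, so it does not give the best bound for that $H$.

Work on this question has concentrated on $t=2$, that is, on
$$H_{s,\delta}=x^{q^s}+\delta x^{q^{s+n}},\qquad \alpha:=\delta^{Q+1}\notin\{0,1\}.$$
(If $\alpha=1$, then $\kappa(0)=n$ and $\kappa(m)\le1$ for $m\neq0$.) The best results I know of are these.

* The cases $n\le3$ are classified [CMPZ, PZ, BCM].
* For $n=4$ and $q$ odd, $H_{s,\delta}$ is scattered if $\alpha=-1$ [CMPZ]. The converse is known for odd $q\le11$ [CMPZ] and for odd $q\ge1039891$ [TZ], the latter being a partial answer to [PZZ, Conjecture 4.6].
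* $H_{s,\delta}$ is not scattered if $n\ge4s+1$. The condition becomes $n\ge 4s+2$ when $q=3$, $s>1$ or $q=2$, $s>2$ [PZZ, Theorem 1.1].
* For $q$ large in terms of $[L:\mathbb F_q]$, [BGGM] gives necessary conditions for general binomials to be scattered, and a classification when $[L:\mathbb F_q]\le8$.

### New results

Let $I=\{i:b_i\ne0\}$ and $i_0=\min I$. Define
$$d=\gcd\big(t,\{i-i_0:i\in I\}\big),\qquad e=\gcd(s+ni_0,d),\qquad \rho=\tfrac1d\dim_KH(L).$$
Let $p_j$ be the proportion of elements of $\mathrm{GL}_\rho(\mathbb F_{q^e})$ whose fixed space has dimension $j$.

**Theorem 1.** *For every $m\in L^*$ we have $\kappa(m)\in\{0,e,2e,\dots,\rho e\}$. If $n\ge32t^4$ and $q\ge2^{256t^4}$, then all these values occur. More precisely, for $0\le j\le\rho$,*
$$\#\{m\in L^*:\kappa(m)=je\}=p_j\,(q^{nt}-1)(1+\theta_j),\qquad|\theta_j|\le q^{-n/(32t^2)}.$$

The first sentence follows easily from (1). The new content is the converse and the count: in this range, $\rho e$ is the optimal replacement for the bound $t$, for each individual $H$. There is no condition on $s$, and no condition relating $q$ to $n$.

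**Corollary.** *In this range, $\kappa(m)\le1$ for all $m\ne0$ if and only if $e=\rho=1$. In particular, $H$ is scattered if and only if it is a monomial $bx^{q^r}$ with $\gcd(r,nt)=1$.*

Indeed, $\ker H$ is a $K$-space, so a scattered $H$ is bijective and has $\rho=t/d$. In this range the corollary also answers the question on clubs in [PZ, §7.1]: when $\dim_KH(L)=2$, one has $\kappa\le 1$ on $L^*$ exactly when $d=2$ and $e=1$.

For $t=2$ we may assume that $s$ is odd, since $H_{s,\delta}=\delta H_{s+n,1/\delta}$ as maps on $L$. Let $W_s(\alpha)$ be the number of $m$ with $\kappa(m)=2$. By (4) below, it depends on $\delta$ only through $\alpha$.

**Theorem 2.** *Let $q$ be any prime power, $\gcd(s,2n)=1$ and $\alpha\notin\{0,1\}$.*

*(a) $W_s(\alpha)=W_1(\alpha)$.*

*(b) $W_s(\alpha)=\dfrac{(Q-1)(Q+1-\tau)}{(q^2-1)(q^2-q)}$ for an integer $\tau$ with $|\tau|\le2(q^2-q-1)\sqrt Q$.*

*(c) For $n\ge4$, the binomial $H_{s,\delta}$ is scattered if and only if $n=4$, $q$ is odd and $\alpha=-1$.*

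Together with the known cases $n\le3$, part (c) completes the classification of these binomials.

The constants in Theorem 1 are not optimized, and I do not settle small $q$ when $t\ge3$. Theorem 2(c) shows that some lower bound on $n$ is necessary.

## 2. Proof of Theorem 1

We show that a linear family of matrices attached to $H$ is equidistributed among $\sigma$-conjugacy classes. The relevant point counts come from varieties whose high-degree cohomology does not depend on the class.

### 2.1 A linear family of matrices

Since $\gcd(s+ni_0,n)=1$, we have $\gcd(s+ni_0,nd)=e$. Hence $H$ has the same form with the parameters
$$(q',n',t',s')=\big(q^e,\ nd/e,\ t/d,\ (s+ni_0)/e\big).$$
For these parameters $d'=e'=1$ and $\rho'=\rho$. Also $q'\ge q$, $n'\ge n$ and $t'\le t$. **So we assume from now on that $d=e=1$.**

Let $U=H(L)$, a $K$-space of dimension $\rho$. For $m\in L$ define the $\sigma$-semilinear map
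$$H_m:U\to U,\qquad u\mapsto H(mu).$$
For $m\ne0$, the substitution $x=mu$ gives $\kappa(1/m)=\dim_{\mathbb F_q}\mathrm{Fix}(H_m)$. Fixed vectors of a $\sigma$-semilinear map that are independent over $\mathbb F_q$ are independent over $K$ [PZ, §2]. Thus $\kappa(1/m)\le\rho$, which is the first assertion. Assume now the bounds on $n$ and $q$.

Call $m\in L^*$ *good* if $H_m$ is bijective, and *bad* otherwise. A bad $m$ has the form $v/u$ with $0\neq v\in\ker H$ and $0\ne u\in U$. There are at most $(Q^{t-\rho}-1)(Q^\rho-1)/(Q-1)$ such quotients. So the proportion of bad $m$ is at most $1/(Q-1)$. Fix a good $m_0$ and put $T=H_{m_0}$.

**Lemma 3.** *The maps $T^{-1}H_m$ and $H_mT^{-1}$, for $m\in L$, generate the $K$-algebra $\mathrm{End}_K(U)$.*

*Proof.* For $0\ne u\in U$ we have $T^{-1}H(Lu)=U$, so $U$ is a simple module. By the density theorem, it suffices to show that any $\theta\in\mathrm{End}_K(U)$ commuting with these maps lies in $K$.

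Suppose first that $\theta_1,\theta_2\in\mathrm{End}_K(U)$ satisfy $H_m\theta_1=\theta_2H_m$ for all $m$. For $0\ne u\in U$ put $c_u=\theta_1(u)/u\in L$. Taking $m=x/u$ gives $H(c_ux)=\theta_2H(x)$ for all $x\in L$. Since $H\ne0$, the element $c_u$ does not depend on $u$.

Applied to $(\theta,T\theta T^{-1})$, this shows that $\theta$ is multiplication by some $c\in L$. Applied to $(T^{-1}\theta T,\theta)$, it gives $c'\in L$ with $H(c'x)=cH(x)$ for all $x$. Comparing coefficients, $c=c'^{\,q^{s+ni}}$ for all $i\in I$. Hence $c^{Q^{i-i_0}}=c$ for all $i\in I$. Since $d=1$, we get $c\in K$. ∎

Choose a $K$-basis $(u_a)$ of $U$ and write $H(x)=\sum_a\mathrm{Tr}_{L/K}(v_ax^\sigma)u_a$ with $v_a\in L$. In coordinates, $H_m$ is $\xi\mapsto M(m)\xi^\sigma$, where
$$M(m)=\sum_{j=0}^{t-1}(m^\sigma)^{Q^j}N_j,\qquad N_j=\big((v_au_b^\sigma)^{Q^j}\big)_{a,b}.$$

Let $k=\overline{\mathbb F}_q$ and $\mathbf G=\mathrm{GL}_\rho$. For $i\in\mathbb Z/n$, let $E_i$ be the $k$-span of the matrices $M(m)^{\sigma^i}$, and put $Y_i=E_i\cap\mathbf G$. Each $Y_i$ is smooth and irreducible, and they all have the same dimension $\nu\le t$. They are defined over $K$, and $E_0(K)=M(L)$. We need two properties.

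**(P1)** *The sets $Y_i^{-1}Y_i$ and $Y_{i+1}Y_{i+1}^{-1}$ together generate the algebra $M_\rho(k)$.*

The maps in Lemma 3 have matrices $(M(m_0)^{-1}M(m))^{\sigma^{-1}}$ and $M(m)M(m_0)^{-1}$. Apply $\sigma^{i+1}$ to them, and use that each $Y_j$ spans $E_j$.

**(P2)** *There is a rank one matrix $N\in E_i$, defined over $L$, such that $\det(y+\lambda N)=\det y+\lambda D_N(y)$ with $D_N$ not identically zero on $E_i$.*

By independence of automorphisms, $E_0$ is spanned by the rank one matrices $N_j$, and similarly for $E_i$. The determinant is affine in each of these directions, and it is not constant on $E_i$.

### 2.2 Products of the $Y_i$

**Lemma 4.** *A product map $Y_i\times\dots\times Y_j\to\mathbf G$ with at least $2\rho^2$ consecutive factors is dominant.*

*Proof.* Fix $i$, and let $X_j$ be the closure of $Y_i\cdots Y_j$ in $\mathbf G$. It is irreducible, and its dimension is positive and nondecreasing in $j$. It suffices to show that $\dim X_{j-1}=\dim X_{j+1}$ forces $X_j=\mathbf G$.

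In that case $X_{j-1}y=X_j$ for all $y\in Y_j$, and $X_jy=X_{j+1}$ for all $y\in Y_{j+1}$. Let $S$ be the identity component of $\{g:X_jg=X_j\}$. It contains the irreducible sets $Y_j^{-1}Y_j$ and $Y_{j+1}Y_{j+1}^{-1}$. By (P1), $S$ acts irreducibly on $k^\rho$.

Take $N$ as in (P2) and $y\in Y_j$ with $D_N(y)\ne0$. Then $y^{-1}N$ has rank one and nonzero trace, and $S$ contains every invertible matrix $1+\lambda y^{-1}N$. So, in a suitable basis $\epsilon_1,\dots,\epsilon_\rho$, the group $S$ contains all the matrices $\mathrm{diag}(\mu,1,\dots,1)$.

Let $S_0$ be the centralizer of this torus in $S$. Let $S_-$ and $S_+$ consist of the elements of $S$ of block forms $\left(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&v^{T}\\0&1\end{smallmatrix}\right)$ respectively. The big cell $S_-S_0S_+$ is open and dense in $S$ [CGP, Proposition 2.1.8].

The vectors $v$ occurring in $S_-$ form an additive group stable under scalars, hence a subspace $V\subseteq k^{\rho-1}$. By density, $S\epsilon_1\subseteq k\epsilon_1\oplus V$. Irreducibility gives $V=k^{\rho-1}$. Transposing gives the same conclusion for $S_+$. These two groups generate $\mathrm{SL}_\rho$, so $S=\mathbf G$ and $X_j=\mathbf G$. ∎

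The next proof combines Gowers' quasirandomness argument [Go] with point counting, as in [LST].

**Lemma 5.** *With at least $4\rho^2$ consecutive factors, the product map has geometrically irreducible generic fibre.*

*Proof.* Let $\mathbb F_R\supseteq L$ with $R\to\infty$, all other data being fixed. Put $\Gamma=\mathbf G(\mathbb F_R)$. Split the product into two dominant parts, and let $\mu_1,\mu_2$ be the images in $\Gamma$ of the uniform probability measures on their $\mathbb F_R$-points. Restricting to the open sets where the fibres have minimal dimension, we can write
$$\mu_a=\mu_a'+\mu_a'',\qquad 0\le\mu_a'\le O(1/|\Gamma|),\qquad\|\mu_a''\|_1=O(1/R).$$

Let $\psi$ be a nontrivial irreducible unitary representation of $\Gamma$. If $\psi$ does not factor through $\det$, then $\dim\psi\ge(R-1)/2$. Plancherel's formula gives $\dim\psi\,\|\psi(\mu_1')\|^2=O(1)$, so $\|\psi(\mu_1)\|=O(R^{-1/2})$.

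If $\psi=\chi\circ\det$, set $\chi(0)=0$ and sum over the lines in $E_i$ parallel to the matrix $N$ of (P2). Lines with $D_N\ne0$ contribute zero. So the mean of $\psi$ on $Y_i(\mathbb F_R)$ is $O(1/R)$, and hence $|\psi(\mu_1)|=O(1/R)$.

Thus convolution with $\mu_1$ has $\ell^2$ operator norm $o(1)$ on functions of mean zero. Apply this to $\mu_2'$ minus its mean. Cauchy–Schwarz then gives
$$\big\|\mu_1*\mu_2-1/|\Gamma|\big\|_1=o(1).$$

Suppose the geometric generic fibre has $c$ components. They all have the same dimension, and they are all defined over some connected finite étale cover of a dense open subset of $\mathbf G$. Take $\mathbb F_R$ to contain a field of definition of this cover. By Lang–Weil, a positive proportion of the points of $\Gamma$ lift to the cover, and at these points $\mu_1*\mu_2=(c+o(1))/|\Gamma|$. Hence $c=1$. ∎

### 2.3 Cohomology in high degrees

We work over $k$, with coefficients $\Lambda=\overline{\mathbb Q}_\ell$ for a prime $\ell\nmid q$, and we omit Tate twists.

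For a connected variety $V$, let $\mathcal U(V)$ be the triangulated subcategory of $D^b_c(V,\Lambda)$ generated by the constant sheaf. The cohomology sheaves of its objects are *unipotent*, meaning that they are lisse and are iterated extensions of constant sheaves. These categories are preserved by pullback. By the Künneth formula they are also preserved by $Rp_!$, for a projection $p:V\times V'\to V$.

Let $\pi:Y_0\times\dots\times Y_{n-1}\to\mathbf G$ be the product map, and put $w=\lfloor n/(4t^2)\rfloor$.

**Proposition 6.** *There is a distinguished triangle $A'\to R\pi_!\Lambda\to C$ with $C\in\mathcal U(\mathbf G)$ and $\mathcal H^jA'=0$ for $j>2n\nu-w$.*

*Proof.* For a complex $A$ on $\mathbf G$ put
$$|A|=\max_j\big(j+2\dim\operatorname{supp}\mathcal H^jA\big).$$
Split the $n$ factors into $w$ consecutive blocks, each of length at least $4t^2$. Let $\pi_a$ be the product map of the $a$-th block and $D_a$ the dimension of its source. Put $r=D_a-\rho^2$ and $A_a=R\pi_{a!}\Lambda$.

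The source and target of $\pi_a$ are smooth, so $\pi_a^!\Lambda\cong\Lambda[2r]$. Adjunction gives a map $\varepsilon:A_a\to\Lambda[-2r]$. Complete it to a triangle
$$A_a'\to A_a\xrightarrow{\ \varepsilon\ }\Lambda[-2r].$$

By Lemma 5 there is a dense open set $O\subseteq\mathbf G$ over which the fibres are irreducible of dimension $r$ and $\mathcal H^{2r}A_a$ is lisse of rank one. Over $O$, the map $\varepsilon$ is nonzero, because it is adjoint to an isomorphism. Since $2r$ is the top degree there, $\varepsilon$ induces an isomorphism on $\mathcal H^{2r}$ over $O$.

We claim that $|A_a'|\le2D_a-1$. There are three cases.

* For $j<2r$, the support of $\mathcal H^jA'_a$ has dimension at most $\rho^2$.
* For $j=2r$ and $j=2r+1$, the sheaf $\mathcal H^jA'_a$ vanishes on $O$. So its support has dimension at most $\rho^2-1$.
* For $j>2r+1$ we have $\mathcal H^jA_a'=\mathcal H^jA_a$. A point with nonzero stalk lies outside $O$ and has a fibre of dimension at least $j/2$. As $\dim\pi_a^{-1}(\mathbf G\setminus O)\le D_a-1$, the support has dimension at most $D_a-1-j/2$.

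This proves the claim.

Let $A*B=R\,\mathrm{mult}_!(A\boxtimes B)$ denote convolution on $\mathbf G$. Then $R\pi_!\Lambda=A_1*\dots*A_w$. Put $A'=A_1'*\dots*A_w'$. Both $\Lambda*B$ and $B*\Lambda$ are constant with value $R\Gamma_c(\mathbf G,B)$, so $\mathcal U(\mathbf G)$ is a two-sided ideal for convolution. Replacing one factor at a time shows that the cone of $A'\to R\pi_!\Lambda$ lies in $\mathcal U(\mathbf G)$.

A stalk of $A'$ is the compactly supported cohomology of $\boxtimes_aA'_a$ on a fibre of the multiplication map. The cohomology sheaves of $\boxtimes_aA'_a$ are sums of sheaves $\boxtimes_a\mathcal H^{j_a}A_a'$, placed in degree $\sum j_a$. A sheaf has no compactly supported cohomology above twice the dimension of its support. So the stalks vanish above degree $\sum_a|A'_a|\le2n\nu-w$. ∎

### 2.4 Counting

Besides the Grothendieck trace formula, we use two published bounds.

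* (Deligne [De, §3.3].) For a variety over $\mathbb F_q$, the Frobenius eigenvalues on $H^j_c$ have absolute value at most $q^{j/2}$.
* (Katz [Ka, Theorem 12].) A closed subscheme of $\mathbb A^a$ defined by $b$ equations of degree at most $D$ satisfies $\sum_j\dim H_c^j\le3(D+2)^{a+b}$.

Put $\eta=q^{-n/(32t^2)}$. For $\gamma\in\mathbf G(K)$ let
$$\mathcal N(\gamma)=\#\{h\in\mathbf G(K):h^{-1}\gamma h^\sigma\in Y_0(K)\}.$$

**Proposition 7.** *For every $\gamma$, we have $\big|\mathcal N(\gamma)/|Y_0(K)|-1\big|\le\eta/4$.*

*Proof.* Let $\mathbf R=\mathrm{Res}_{K/\mathbb F_q}\mathbf G$. The automorphism $\sigma$ of $K$ induces an algebraic automorphism of $\mathbf R$ over $\mathbb F_q$. Consider the $\mathbb F_q$-variety
$$Z=\{(\gamma,h)\in\mathbf R^2:h^{-1}\gamma\,\sigma(h)\in\mathrm{Res}_{K/\mathbb F_q}Y_0\}$$
and the map $f:Z\to\mathbf R$, $(\gamma,h)\mapsto\gamma$. The fibre $Z_\gamma$ has $\mathcal N(\gamma)$ rational points.

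Over $k$, identify $\mathbf R$ with $\mathbf G^{\mathbb Z/n}$, indexing the embeddings of $K$ by the powers of $\sigma$. Then $Z$ is defined by the conditions
$$y_i:=h_i^{-1}\gamma_ih_{i+1}\in Y_i\qquad(i\in\mathbb Z/n).$$
Eliminating $h_1,\dots,h_{n-1}$ identifies $Z$ with the fibre product of $\pi$ and the map
$$g:\mathbf G^n\times\mathbf G\to\mathbf G,\qquad(\gamma,h_0)\mapsto h_0^{-1}\gamma_0\cdots\gamma_{n-1}h_0.$$
By base change, $Rf_!\Lambda=Rp_!\,g^*R\pi_!\Lambda$, where $p$ is the projection to $\mathbf G^n$. The fibres of $p$ have dimension $\rho^2$. So Proposition 6 shows that $R^jf_!\Lambda$ is geometrically unipotent for all
$$j>j_0:=2n\nu-w+2\rho^2.$$

A geometrically unipotent sheaf on $\mathbf R$ has the same Frobenius trace at every rational point. To see this, filter it by successive invariants of the geometric fundamental group. That group is normal in the arithmetic fundamental group, so the filtration is defined over $\mathbb F_q$. Its graded pieces are pulled back from $\operatorname{Spec}\mathbb F_q$.

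Thus the terms with $j>j_0$ in the trace formula for $\mathcal N(\gamma)$ do not depend on $\gamma$. If $B$ bounds the sum of the compactly supported Betti numbers of every $Z_\gamma$, then Deligne's bound gives
$$|\mathcal N(\gamma)-\mathcal N(\gamma')|\le2Bq^{j_0/2}.\tag{2}$$

Over $k$, the fibre $Z_\gamma$ is defined by the quadratic equations $h_iy_i=\gamma_ih_{i+1}$ and $h_0h'=1$, with $y_i\in E_i$ and $h_i,h'\in M_\rho$. These equations force all the matrices to be invertible, since they give $h_0y_0\cdots y_{n-1}=\gamma_0\cdots\gamma_{n-1}h_0$. By Katz's bound we may take $B=3\cdot4^{n\nu+2(n+1)\rho^2}$.

The hypotheses on $n$ and $q$ now give
$$16B\le2^{8nt^2}\le\eta^{-1},\qquad\rho^2-\frac w2\le t^2+\frac12-\frac n{8t^2}\le-\frac n{16t^2}.\tag{3}$$
The mean of $\mathcal N(\gamma')$ over $\gamma'$ is $|Y_0(K)|$, and $|Y_0(K)|\ge Q^\nu(1-\rho/Q)\ge Q^\nu/2$. Averaging (2) over $\gamma'$ bounds the relative error by $4Bq^{\rho^2-w/2}$. By (3), this is at most $\eta/4$. ∎

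*End of the proof of Theorem 1.* Let $\Omega_j$ be the set of $\gamma\in\mathbf G(K)$ for which $\xi\mapsto\gamma\xi^\sigma$ has a fixed space of $\mathbb F_q$-dimension $j$. Put $\omega_j=|\Omega_j|/|\mathbf G(K)|$.

The group $\mathbf G(K)$ is transitive on ordered $K$-independent $i$-tuples of vectors. So the mean number of such tuples fixed by $\xi\mapsto\gamma\xi^\sigma$ is $1$. This says that
$$\sum_j\omega_j\prod_{a=0}^{i-1}(q^j-q^a)=1\qquad(0\le i\le\rho).$$
This triangular system determines the $\omega_j$ and does not involve $n$. Taking $n=1$ gives $\omega_j=p_j$. Since $q>2$, diagonal matrices realize every $j$, so $p_j\ge q^{-t^2}$.

The set $\Omega_j$ is stable under $\gamma\mapsto h^{-1}\gamma h^\sigma$. Therefore
$$\sum_{\gamma\in\Omega_j}\mathcal N(\gamma)=|\mathbf G(K)|\,|\Omega_j\cap Y_0(K)|.$$
By Proposition 7, the proportion of $Y_0(K)$ lying in $\Omega_j$ is within $p_j\eta/4$ of $p_j$.

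The map $M:L\to E_0(K)$ is additive and surjective, so $M(m)$ is uniformly distributed on $Y_0(K)$ as $m$ runs over the good elements. Including the bad elements changes the proportion by at most $1/(Q-1)\le p_j\eta/2$. This proves the theorem. ∎

## 3. Binomials: Theorem 2(a), (b) and the case $n\ge5$

Now let $t=2$. Write $\bar x=x^Q$, $\mathrm N(x)=x\bar x$ and $H=H_{s,\delta}$. Since $\alpha\ne1$, the map $H$ is bijective.

The following reduction is from [PZZ]. For $z\in L\setminus\mathbb F_q$, the equation $H(zx)=zH(x)$ reads
$$(z^\sigma-z)x^\sigma=\delta(z-\bar z^\sigma)\bar x^\sigma.$$
By Hilbert's Theorem 90, it has $Q-1$ nonzero solutions $x$ if $\mathrm N(z-z^\sigma)=\alpha\mathrm N(z-\bar z^\sigma)$, and none otherwise. This condition excludes $z\in K$, since $\alpha\ne1$. Put $\mathfrak H=L\setminus K$. Counting ordered bases $(x,zx)$ of the two-dimensional kernels gives
$$W_s(\alpha)=\frac{(Q-1)R_s}{(q^2-1)(q^2-q)},\qquad R_s=\#\{z\in\mathfrak H:\mathrm N(z-z^\sigma)=\alpha\mathrm N(z-\bar z^\sigma)\}.\tag{4}$$

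### Proof of (a)

We use the following consequence of Shintani descent [Sh, Theorem 1]; see also [Bo].

> Let $\chi$ be an irreducible character of $\mathrm{GL}_2(K)$ fixed by the $q$-Frobenius $\mathrm{Fr}$. Then $\chi$ has an extension $\tilde\chi$ to $\mathrm{GL}_2(K)\rtimes\langle \mathrm{Fr}\rangle$ such that $\pm\tilde\chi(\mathrm{Fr})$ is the degree of an irreducible character of $\mathrm{GL}_2(\mathbb F_q)$.

The group $\mathrm{GL}_2(K)$ acts by Möbius transformations on $\mathfrak H$, which is the finite upper half plane of [Te] together with its conjugate.

Any two points $z,z'\in\mathfrak H$ can be interchanged. Indeed, choose $a,b,c\in K$, not all zero, with $czz'-a(z+z')-b=0$. Then $a^2+bc=(cz-a)(cz'-a)\ne0$, and $x\mapsto(ax+b)/(cx-a)$ swaps $z$ and $z'$.

So every matrix commuting with the action on $\mathbb C[\mathfrak H]$ is symmetric, and the algebra of these matrices is commutative. Hence $\mathbb C[\mathfrak H]=\bigoplus V$ is a sum of pairwise nonisomorphic irreducible representations. The orthogonal projector $P_V$ onto $V$ is both Hermitian and symmetric, so it is real.

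Let $A$ be the matrix whose $(z,z')$ entry is $1$ if $\mathrm N(z-z')=\alpha\mathrm N(z-\bar z')$, and $0$ otherwise. This is a cross-ratio condition, so $A$ commutes with $\mathrm{GL}_2(K)$. It therefore acts on each $V$ by a scalar $\lambda_V$.

Let $\phi$ be the permutation matrix of $z\mapsto z^q$. It permutes the summands $V$. Since $\phi^{2n}=1$ and $\gcd(s,2n)=1$, the maps $\phi$ and $\phi^s$ stabilize the same summands. Thus
$$R_s=\operatorname{tr}(A\phi^s)=\sum_{\phi V=V}\lambda_V\operatorname{tr}(\phi^s|V).$$

Suppose $\phi V=V$. By Schur's lemma, $\phi|V$ is a root of unity times the operator by which $\mathrm{Fr}$ acts in Shintani's extension. So $|\operatorname{tr}(\phi|V)|$ is an integer. But $\operatorname{tr}(\phi|V)=\operatorname{tr}(P_V\phi)$ is real, so it is itself an integer.

Finally, $\operatorname{tr}(\phi^s|V)$ is the image of $\operatorname{tr}(\phi|V)$ under the automorphism $\zeta_{2n}\mapsto\zeta_{2n}^s$ of $\mathbb Q(\zeta_{2n})$. The two traces are therefore equal, and $R_s=R_1$. ∎

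### Proof of (b), and of (c) for $n\ge5$

By (a) we may take $s=1$. Part (c) for $n\geq5$ then already follows from [PZZ]. To obtain (b), we use a curve that works in all characteristics. For odd $q$, a curve of the same genus appears in [PZZ].

Let $\mathcal X\subset\mathbb P^1\times\mathbb P^1$ be the curve of bidegree $(q+1,q+1)$ with affine equation
$$P(z,v)=(z^q-z)(v^q-v)-\alpha(z^q-v)(v^q-z)=0.$$
It is invariant under the diagonal action of $\mathrm{PGL}_2(\mathbb F_q)$, and this action can move any point into the affine chart. The coefficients of $z^{q+1}$ and $v^{q+1}$ equal $\alpha\ne0$, so $\mathcal X$ contains no horizontal or vertical line.

The partial derivatives vanish when $v^q-v=\alpha(z^q-v)$ and $z^q-z=\alpha(v^q-z)$. In that case $P=(\alpha^2-\alpha)(z^q-v)(v^q-z)$. It follows that the singular points are exactly the $q+1$ points $(a,a)$ with $a\in\mathbb P^1(\mathbb F_q)$. They are nodes, since the quadratic part of $P$ at the origin is $(1-\alpha)zv$.

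Suppose $\mathcal X$ splits into curves of bidegrees $(a,b)$ and $(q+1-a,q+1-b)$. Then $1\le a,b\le q$, and the two curves have intersection number
$$a(q+1-b)+b(q+1-a)\ge2q>q+1.$$
This is impossible, since they can meet only at the nodes, and transversally. So $\mathcal X$ is absolutely irreducible, of geometric genus $q^2-(q+1)$.

Give $\mathcal X$ the $K$-structure with Frobenius $(z,v)\mapsto(v^Q,z^Q)$. Its rational points are the nodes and the $R_1$ points $(z,\bar z)$ counted in (4). Frobenius interchanges the two branches at each node. So the normalization has exactly $R_1$ rational points, and the Hasse–Weil bound gives (b).

If $n\ge5$, then $\sqrt Q\ge q^{5/2}>2(q^2-q-1)$ for every prime power $q$. Hence $W_s(\alpha)>0$. ∎

## 4. Binomials: the case $n=4$

By Theorem 2(a) we take $s=1$. We reduce the problem to finding a rational point on a curve of genus at most one.

For a constant $a\in L$, write $a_i=a^{q^i}$. Put
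$$G_i=\begin{pmatrix}1&\delta_i\\\delta_{i+4}&1\end{pmatrix},\qquad\Delta(u)=\begin{pmatrix}1&0\\0&u\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
For independent variables $u_0,\dots,u_3$, let $\mathcal C\subset\mathbb G_m^4$ be the closed set on which the matrix
$$\Pi(u)=\Delta(u_0)G_0\,\Delta(u_1)G_1\,\Delta(u_2)G_2\,\Delta(u_3)G_3\,J$$
is scalar.

The map $\Phi(u_0,u_1,u_2,u_3)=(u_3^{-q},u_0^q,u_1^q,u_2^q)$ is the Frobenius of an $\mathbb F_q$-structure on $(\mathbb P^1)^4$. Its fixed points are the points $(u,u^q,u^{q^2},u^{q^3})$ with $u^{q^4+1}=1$. In particular, they all lie in $\mathbb G_m^4$.

We have $\Delta(v)G_4J=vJ\Delta(1/v)G_0$. So the entrywise $q$-th power of $\Pi(u)$ is conjugate to a multiple of $\Pi(\Phi u)$. Hence $\Phi$ preserves $\mathcal C$.

**Lemma 8.** *$W_1(\alpha)>0$ if and only if $\mathcal C$ has a $\Phi$-fixed point.*

*Proof.* Let $F=aH$ with $a\in L^*$. In the coordinates $(x,\bar x)$, the map $F^4$ has matrix proportional to $\Pi(u)$, where $u_i=(\bar a/a)^{q^i}$. By Hilbert's Theorem 90, every fixed point of $\Phi$ arises in this way. By (1), $\kappa(1/a)=2$ if and only if $F^4=\mathrm{id}$. This gives one direction.

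Conversely, if $\Pi(u)$ is scalar, then $F^4$ is multiplication by an element of $K^*$. This element lies in $\mathbb F_q$, because $F^4$ commutes with $F$. For $\lambda\in K^*$ we have $(\lambda F)^4=\mathrm N_{K/\mathbb F_q}(\lambda)F^4$, which is the identity for a suitable $\lambda$. ∎

**A plane model.** Put $M=G_0\Delta(u_1)G_1$ and $M'=G_2\Delta(u_3)G_3$. Explicitly,
$$M=\begin{pmatrix}1+\delta_0\delta_5u_1&\delta_1+\delta_0u_1\\\delta_4+\delta_5u_1&\delta_1\delta_4+u_1\end{pmatrix}.$$
The set $\mathcal C$ is defined by the condition
$$\Delta(u_0)M\Delta(u_2)\ \text{ is proportional to }\ (M'J)^{-1}.\tag{5}$$

For an invertible $2\times2$ matrix $B$, put $\iota(B)=B_{11}B_{22}/\det B$. This is unchanged by inversion and by multiplication on either side by invertible diagonal matrices. Also $\iota(BJ)=1-\iota(B)$. So (5) implies $\iota(M)+\iota(M')=1$.

Put
$$c=\frac1{1-\alpha},\qquad S=c_0c_1+(c_0-1)(c_1-1),\qquad P=(c_0^2-c_0)(c_1^2-c_1)\ne0,$$
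and use the coordinates $X=c_0c_1\delta_0\delta_5u_1$ and $Y=c_2c_3\delta_2\delta_7u_3$. Then $\iota(M)=S+X+P/X$ and $\iota(M')=S_2+Y+P_2/Y$. So $\mathcal C$ maps to the curve
$$\mathcal D\subset\mathbb G_m^2:\qquad X+\frac PX+Y+\frac{P_2}Y+S+S_2-1=0.$$

**Lemma 9.** *If $\alpha\ne\pm1$, then $\mathcal D$ is absolutely irreducible.*

*Proof.* The Newton polygon has vertices $(\pm1,0)$ and $(0,\pm1)$. Its edges are primitive, so its only nontrivial decomposition as a lattice Minkowski sum is into two segments. Any factorization therefore has the form $(X+\lambda Y)(1+\mu/(XY))$. This forces
$$S+S_2=1\qquad\text{and}\qquad P=P_2.$$

Suppose $q$ is odd, and put $\beta=2c-1=(1+\alpha)/(1-\alpha)$. The two conditions become
$$\beta_0\beta_1=-\beta_2\beta_3,\qquad\beta_0^2+\beta_1^2=\beta_2^2+\beta_3^2.$$
Subtracting from the second equation its $q$-th power gives $\beta_2=\pm\beta_0$. Then $\beta_2\beta_3=\beta_0\beta_1$, so $\beta=0$. This means $\alpha=-1$, a contradiction.

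Suppose $q$ is even. The first condition reads $c_0+c_1+c_2+c_3=1$. With $v=c^2+c\ne0$, the second reads $v_0v_1=v_2v_3$. Dividing it by its $q$-th power gives $v_0=v_2$, so $c_0+c_2\in\mathbb F_2$. Then $c_1+c_3=c_0+c_2$, which contradicts the first condition. ∎

**The case $\alpha\ne\pm1$.** Consider the dense open subset of $\mathcal D$ where $\iota(M)\ne0,1$. There, $M$ and $(M'J)^{-1}$ have no zero entries and have the same value of $\iota$. So (5) has a unique solution $(u_0,u_2)$, given by rational functions. Thus $\mathcal C\to\mathcal D$ is an isomorphism over this subset.

Over each of the finitely many remaining points, (5) has at most one solution unless $M$ has two zero entries. If $M$ has two zero entries and (5) holds, then one of $M,M'$ is diagonal and the other is antidiagonal. By the formula for $M$ and its analogue for $M'$, being diagonal forces $\alpha^q=\alpha$, and being antidiagonal forces $\alpha^{q+1}=1$. Together these give $\alpha=\pm1$, which is excluded.

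Hence $\mathcal C$ has exactly one irreducible component of positive dimension, and this component is birational to $\mathcal D$. By uniqueness it is $\Phi$-stable. Its geometric genus is at most one, since $\mathcal D$ has bidegree $(2,2)$.

By Hasse–Weil, its smooth projective model has at least $q+1-2\sqrt q>0$ rational points. The image of such a point in $(\mathbb P^1)^4$ is $\Phi$-fixed. So it lies in $\mathbb G_m^4$, and hence in $\mathcal C$. By Lemma 8, $H$ is not scattered.

**The case $\alpha=-1$, $q$ odd.** This case is due to [CMPZ], and it also follows from the model above. Here $S=1/2$ and $P=1/16$, so $\mathcal D$ is $(X+Y)(1+P/(XY))=0$.

A $\Phi$-fixed point satisfies $Y=X^{q^2}$ and $X^{q^4+1}=P$. The vanishing of either factor gives $X^{q^4}=X$, and so $Y=X=\pm1/4$. But then neither factor vanishes. By Lemma 8, $H$ is scattered.

This completes the proof of Theorem 2. ∎
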